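\documentclass[twocolumn,amsmath,amssymb,aps,prl]{revtex4-1}
\begin{document}

\title{Anomalous tunneling currents of unitary fermions at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the anomalous current of a planar tunnel junction between neutral fermionic superfluids, at any interaction strength and any temperature below the transition. A sum-rule inequality shows that this current, usually described by a bias-independent conductance, cannot be Ohmic at second order in the pair tunneling amplitude. We then obtain its low-bias form from two-fluid hydrodynamics. One term is inversely proportional to the bias and is set by the speeds of first, second and fourth sound. The other is a universal step, which involves only the temperature, the critical current and the superfluid density. On the supercurrent branch we find a true phonon conductance, of first order in the tunneling amplitude. The theory yields the observed quadratic dependence of the fitted conductance on the critical current, though not its magnitude at low barriers. Surface scaling further predicts that pair fluctuations leave the conductance finite as the transition is approached from above.
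\end{abstract}

\maketitle

A tunnel junction converts the excitation spectrum of a many-body system into a current-bias characteristic. Between superconductors, the dissipative current at small bias is carried by broken pairs and freezes out on cooling \cite{Tinkham}. Neutral superfluids have a further channel. Their Bogoliubov-Anderson (BA) phonons are gapless, so a condensed pair can cross the barrier and release the bias energy as sound even at zero temperature \cite{Meier}. This anomalous current ties dissipation directly to the order parameter.

Resonant Fermi gases have brought such currents into the strongly correlated regime \cite{Burchianti,Kwon,Shapiro}. Del Pace \emph{et al.}\ \cite{DelPace} followed a planar junction of unitary fermions across the critical temperature $T_c$. They found a large conductance $G$ that decreases on heating and scales as the square of the critical current $I_c$ when the barrier is varied. They ascribed it to an Ohmic emission of BA phonons, expected a thermal phonon term growing as $T^4$, and left the quantitative description at unitarity open. Ohmic phonon currents have been derived for weakly interacting bosons \cite{Meier,Barankov,UchinoBrantut} and for point contacts in the weak-coupling fermionic regime \cite{Uchino20}. Later studies have treated pair tunneling in the normal state \cite{Tajima}, dissipation by vortices and pair breaking \cite{Wlazlowski}, and the transmission of a single phonon at arbitrary coupling \cite{Fujii}. To our knowledge, none gives the dc phonon current of a strongly interacting junction at finite temperature.

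In this work, we express that current through $I_c$ and bulk equilibrium properties, with no adjustable parameter. We first prove that the power dissipated by a planar junction at second order in the tunneling cannot vanish with the bias, which excludes the Ohmic law of Ref.~\cite{Meier}. We then derive the two terms of the characteristic that survive at small bias, for any $T<T_c$. By summing repeated tunneling events, we also obtain the phonon conductance on the supercurrent branch. Finally, we discuss the critical region and the conductance returned by a moving-barrier measurement.

We consider two identical, spin-balanced reservoirs of fermions with mass $m$, total density $n$ and superfluid density $n_s$, separated by a uniform barrier of area $A$. As in Refs.~\cite{Meier,Zaccanti,DelPace}, the coupling is $H_T=-\Lambda-\Lambda^\dagger$, where $\Lambda$ moves one pair across the barrier and is proportional to the pair tunneling amplitude $t_p$. Currents count pairs. The fermion chemical potential difference $\Delta\mu$ sets the Josephson frequency $\omega=2\Delta\mu/\hbar$, and the critical current at temperature $T$ is $I_c=Aj_c=2\langle\Lambda\rangle/\hbar$. It is convenient to define
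\begin{equation}
\kappa=\frac{\hbar^2n_s}{4m},\qquad k_c=\frac{\hbar j_c}{\kappa}.
\end{equation}
Here $\kappa$ is the phase stiffness, and $k_c\propto|t_p|$ is the gradient of the pair phase in a bulk superflow of current density $j_c$.

Let $I(\Delta\mu)$ be the dc current at order $|t_p|^2$, so that $2\Delta\mu\,I$ is the dissipated power. For large reservoirs, the $f$-sum and compressibility sum rules imply \cite{SM}
\begin{equation}
\liminf_{\Omega\to0}\int_0^\infty\!\frac{2\Omega\,d\omega}{\pi(\omega^2+\Omega^2)}\;2\Delta\mu\,I\;\ge\;\frac{4mc_T}{nA}\,I_c^2 ,
\label{bound}
\end{equation}
where $c_T$ is the isothermal sound speed. The kernel has unit weight and concentrates at zero bias. An Ohmic current would make the left side vanish, and is therefore impossible whenever $j_c\neq0$. The proof uses neither quasiparticles nor hydrodynamics, and it applies equally to bosons.

The conflict with Ref.~\cite{Meier} has a simple origin. There, the tunneling element between the condensate and a mode of normal momentum $p$ is proportional to $p$ (see also Ref.~\cite{Uchino21}). A long-wavelength phonon, however, rotates the phase of the condensate at the barrier, so this element must stay finite as $p\to0$. The extra factor $p^2$ turns a $1/\Delta\mu$ law into a linear one. Point contacts do not obey Eq.~\eqref{bound}, and their Ohmic laws \cite{Barankov,UchinoBrantut,Uchino20} are not in conflict with it.

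To find the current itself we use Landau's two-fluid hydrodynamics \cite{Khalatnikov}, which governs low frequencies at any coupling. Summing processes with any number of phonons, we obtain for $\omega\to0$ \cite{SM}
\begin{equation}
I=\frac{R\,I_c^2}{2\Delta\mu}+\frac{k_BT}{4\hbar}\,Ak_c^2\,\mathrm{sgn}\,\Delta\mu+o(1),
\label{law}
\end{equation}
with
\begin{equation}
R=\frac{4m\bar c}{n_sA},\qquad \bar c=\frac{c_1c_2+c_4^2}{c_1+c_2}.
\label{R}
\end{equation}
Here $c_1$, $c_2$ and $c_4$ are the speeds of first, second and fourth sound \cite{Atkins}. At unitarity they follow in closed form \cite{SM} from the equation of state and the superfluid fraction, both of which have been measured \cite{Ku,Sidorenkov}. Equation~\eqref{law} applies when $\omega$ is well above $\bar ck_c$, and well below the collision rate and $k_BT/\hbar$. This window exists for any sufficiently high barrier.

The first term describes the radiation of sound by the ac Josephson current. Its form is familiar from superconducting junctions in a resistive circuit \cite{Ingold}. The role of sound as a resistor is known for one-dimensional gases \cite{Buchler,Polo}, and Ref.~\cite{Barankov} remarked that a planar junction should behave one-dimensionally. Equation~\eqref{R} gives this resistance throughout the superfluid phase. At $T=0$ one has $\bar c=c_T$ and $n_s=n$, so the bound \eqref{bound} is saturated and its constant is optimal. Near $T_c$ one has $\bar c\simeq c_2$, and the junction radiates almost only second sound.

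The second term comes from processes involving two phonons. Thermal phonons thus add a current that is \emph{independent} of the magnitude of the bias, and that exceeds any Ohmic $T^4$ term as $\Delta\mu\to0$. The sound speeds cancel from it, and its coefficient is the same across the BCS-BEC crossover. Measuring this step together with $I_c$ and $T$ would give $n_s$ without an equation of state.

A linear phonon conductance does exist on the supercurrent branch, where the phase difference $\varphi$ across the barrier is nearly stationary. There, phonons with wave number below $k_c\cos\varphi$ cross the barrier almost freely \cite{Kagan,Danshita,Fujii}, and tunneling must be summed to all orders. Writing $I=I_s(\varphi)+G_{\rm ph}\Delta\mu$, with $\Delta\mu$ taken at the barrier, we find to leading order in $k_c$ and for $|\varphi|<\pi/2$ \cite{SM}
\begin{equation}
G_{\rm ph}=\frac{A}{h}\,\frac{k_BT}{\hbar c_*}\,k_c\,\frac{\sin^2\varphi}{\cos\varphi}.
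\label{Gph}
\end{equation}
The velocity $c_*$ is given by a single integral involving $c_1$, $c_2$ and $c_4$. It tends to $c_1$ as $T\to0$ and to $c_2$ near $T_c$. This conductance is of first order in $|t_p|$, whereas the thermal term of a bosonic point contact scales as $|t_p|^2T^2\sin^2\varphi$ \cite{Barankov}. The ratio $G_{\rm ph}/I_c$ is therefore independent of the barrier. Equation~\eqref{Gph} is in this sense a phononic counterpart of the Ambegaokar-Baratoff relation.

Close to $T_c$, hydrodynamics must be supplemented by the scaling hypothesis. A high barrier probes the order parameter at a repulsive wall, which vanishes faster than in the bulk. With $\tau=|1-T/T_c|$ and the surface exponent of the three-dimensional XY class \cite{Deng}, scaling gives \cite{SM}
\begin{equation}
I_c\propto\tau^{1.64}\ \ (T<T_c),\qquad \delta G\propto\tau^{0.92}\ \ (T>T_c),
\label{crit}
\end{equation}
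where $\delta G$ is the singular part of the pair conductance. If tunneling probed the bulk order parameter, as in the model of Refs.~\cite{Zaccanti,DelPace}, the same argument would give $I_c\propto\tau^{0.70}$ and a divergent $\delta G\propto\tau^{-0.96}$. The early drop of $I_c$ and the absence of a conductance peak in Ref.~\cite{DelPace} agree qualitatively with Eq.~\eqref{crit}, although those data cannot resolve exponents.

It remains to see how a non-Ohmic junction can be well fitted by a constant $G$. In Refs.~\cite{Kwon,DelPace}, a current $I_{\rm ext}$ is imposed by moving the barrier over a fixed distance. For an opaque barrier, the bias then rises linearly to a final value $\Delta\mu_f$ that does not depend on the speed. The transmitted number scales as $1/I_{\rm ext}$ for \emph{any} characteristic, just as it does for a resistor. For reservoirs of length $L$, low temperature and a slow drive with $I_{\rm ext}\gg I_c$, the apparent conductance is \cite{SM}
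\begin{equation}
G_{\rm app}=\frac{R\,I_c^2}{\Delta\mu_f^2}\sum_{\ell=1}^{\ell_f}\frac1\ell,\qquad \ell_f=\Big\lfloor\frac{4L\Delta\mu_f}{hc_1}\Big\rfloor .
\label{Gapp}
\end{equation}
It is independent of $I_{\rm ext}$ and proportional to $I_c^2$, as observed. It also falls roughly as the inverse square of the barrier displacement, which offers a direct test.

Equation~\eqref{Gapp} does not reproduce the magnitude reported in Ref.~\cite{DelPace}. Extrapolated to the coldest tabulated sample, it gives about $5\times10^2\,h^{-1}$, against a fitted $8.8\times10^3\,h^{-1}$. That barrier lies below the chemical potential, outside the opaque limit, and vortices may contribute there \cite{Burchianti,Wlazlowski}. Nor do we explain the large conductance reported above $T_c$, where both terms of Eq.~\eqref{law} are absent.

In conclusion, we have shown that the anomalous current of a planar junction is singular at small bias, and we have determined its singular part for arbitrary interactions throughout the superfluid phase. Tunneling measurements can thereby give access to $n_s$ and to second sound. Wide box-trapped junctions with high barriers, extending the geometry of Ref.~\cite{Shapiro}, would be suited to testing Eqs.~\eqref{law} and \eqref{Gph}. The crossover to low barriers remains to be understood.

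\onecolumngrid
\newpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}
\begin{center}
\textbf{\large Supplemental Material}
\end{center}

We set $k_B=1$. Equation~\eqref{bound} is proved from the tunneling Hamiltonian. Equations~\eqref{law}--\eqref{Gph} and \eqref{Gapp} are leading asymptotic results of hydrodynamics, with corrections estimated by the usual power counting. Equation~\eqref{crit} also assumes static and dynamic scaling.

\section{Sum rule for the tunneling current}

\subsection{Spectral representation}

The decoupled reservoirs occupy $x<0$ and $x>0$ and are mirror images of each other. Their grand-canonical Hamiltonian $K$ contains the kinetic energy, the confining potential and a short-ranged, velocity-independent interaction. It also contains a pairing field of strength $\epsilon$, which makes $\langle\Lambda\rangle$ real and positive. We work per unit area and send $\epsilon\to0$ after the thermodynamic limit. The operator $\Lambda$ removes two atoms on the left and creates two on the right, within a distance $d$ of the barrier.

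Let $|a\rangle$ be the eigenstates of $K$, with Gibbs weights $p_a$ and $\hbar\omega_{ba}=K_b-K_a$. We apply the bias as a uniform potential offset. The forward and backward golden-rule rates then give
\begin{equation}
I(\omega)=\frac{2\pi}{\hbar^2}\sum_{a,b}(p_a-p_b)|\Lambda_{ba}|^2\delta(\omega-\omega_{ba})
=\frac1{\hbar^2}\int dt\,e^{i\omega t}\langle[\Lambda^\dagger(t),\Lambda]\rangle .
\label{golden}
\end{equation}
This function is nonnegative for $\omega>0$, and odd by mirror symmetry. Its first moment is proportional to $\langle[\Lambda^\dagger,[K,\Lambda]]\rangle$, a local expectation value. We take it to be finite per unit area, as it is for smooth potentials and tunneling kernels.

Real single-fermion tunneling adds a separate current with the sign of the bias, and so can only strengthen Eq.~\eqref{bound}. Virtual single-fermion processes are included in $t_p$.

\subsection{Proof of the inequality}

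The method is that of the Bogoliubov and uncertainty inequalities \cite{Wagner,PS}, used here with a frequency-dependent weight. Let $F=\int d^3r\,f(\mathbf r)\hat n(\mathbf r)$, where the real function $f$ equals $1/4$ on the right part of the support of $\Lambda$ and $-1/4$ on the left part. Then $[F,\Lambda]=\Lambda$, so that
\begin{equation}
\frac{\hbar I_c}{2}=\langle[F,\Lambda]\rangle=\sum_{a,b}(p_a-p_b)F_{ab}\Lambda_{ba}.
\end{equation}
Terms with $\omega_{ba}=0$ vanish and are omitted below. Since $(p_a-p_b)/\omega_{ba}\ge0$, the Cauchy-Schwarz inequality gives, for any $\Omega>0$,
\begin{equation}
\frac{\hbar^2I_c^2}{4}\le
\Big[\sum_{a,b}(p_a-p_b)|\Lambda_{ba}|^2\frac{\omega_{ba}}{\omega_{ba}^2+\Omega^2}\Big]
\Big[\sum_{a,b}(p_a-p_b)|F_{ab}|^2\Big(\omega_{ba}+\frac{\Omega^2}{\omega_{ba}}\Big)\Big].
\end{equation}
By Eq.~\eqref{golden}, the first bracket equals $(\hbar^2/\pi)\int_0^\infty d\omega\,\omega I/(\omega^2+\Omega^2)$. For the second bracket we use
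\begin{align}
\sum_{a,b}(p_a-p_b)|F_{ab}|^2\omega_{ba}&=\frac{\langle[F,[K,F]]\rangle}{\hbar}=\frac{\hbar}{m}\int d^3r\,n(\mathbf r)|\nabla f|^2+O(\epsilon),\\
\sum_{a,b}(p_a-p_b)\frac{|F_{ab}|^2}{\omega_{ba}}&\le\hbar\chi_F .
\end{align}
The first line holds because $F$ commutes with the potential and interaction energies. In the second, $\chi_F$ is the isothermal susceptibility of $F$, which also contains the nonnegative terms with $\omega_{ba}=0$. For $\epsilon\to0$ we obtain
\begin{equation}
\int_0^\infty d\omega\,\frac{\omega\,I(\omega)}{\omega^2+\Omega^2}\;\ge\;\frac{\pi I_c^2}{4\hbar}\,\Big[\frac1m\int d^3r\,n|\nabla f|^2+\Omega^2\chi_F\Big]^{-1}.
\label{general}
\end{equation}

For a planar junction we choose $f=\frac14\,\mathrm{sgn}(x)\min\{1,e^{-\Omega(|x|-d)/c_T}\}$. As $\Omega\to0$, this function varies slowly and the bulk dominates both terms. The compressibility sum rule gives $\chi_F\simeq(n/mc_T^2)\int d^3r\,f^2$, with $mc_T^2=n(\partial\mu/\partial n)_T$. Each term in the bracket is then $nA\Omega/(16mc_T)$ to leading order. Multiplying Eq.~\eqref{general} by $2\hbar\Omega/\pi$ proves Eq.~\eqref{bound}.

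Because the first moment of $I$ is finite, frequencies above any fixed $\omega_0$ contribute only $O(\Omega)$ to the left side of Eq.~\eqref{bound}. A current bounded on $(0,\omega_0)$ would contribute $O(\Omega\ln\Omega^{-1})$. The current must therefore be unbounded near zero bias.

For a point contact in three dimensions, $\int d^3r\,n|\nabla f|^2$ has a positive minimum over decaying functions $f$. The right side of Eq.~\eqref{general} then stays finite as $\Omega\to0$, and an Ohmic law is allowed.

\section{Two-fluid response of the reservoirs}

\subsection{Phase response at the barrier}

We need the response of the pair phase $\theta$ at the wall. This is a problem of sound radiation in a two-fluid medium, of the kind first treated by Lifshitz \cite{Lifshitz}. Let $s$ be the entropy density and $n_n=n-n_s$. We collect the potentials in $u=(\delta\mu,\delta T)$, and the particle and entropy fluxes in $\mathbf J=(n_s\mathbf v_s+n_n\mathbf v_n,\;s\mathbf v_n)$. The linearized ideal two-fluid equations \cite{Khalatnikov} are
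\begin{equation}
X\,\partial_tu=-\nabla\cdot\mathbf J,\qquad \partial_t\mathbf J=-D\,\nabla u,\qquad
X=\frac{\partial(n,s)}{\partial(\mu,T)},\qquad
D=\frac1m\begin{pmatrix}n&s\\ s&s^2/n_n\end{pmatrix},
\end{equation}
together with $\hbar\,\partial_t\theta=-2\delta\mu$. Both matrices are symmetric and positive. The two sound modes solve $De_i=c_i^2Xe_i$, and we normalize them by $e_i^TDe_j=\delta_{ij}$. It follows that $D^{-1}=\sum_ie_ie_i^T$ and $X^{-1}=\sum_ic_i^2e_ie_i^T$.

Define the weights $w_i=(n_s/m)\,e_{i1}^2$, where $e_{i1}$ is the first component of $e_i$. Since $(D^{-1})_{11}=m/n_s$ and $(X^{-1})_{11}=(\partial\mu/\partial n)_s$,
\begin{equation}
w_1+w_2=1,\qquad w_1c_1^2+w_2c_2^2=\frac{n_s}{m}\Big(\frac{\partial\mu}{\partial n}\Big)_s=c_4^2 .
\label{weights}
\end{equation}
The last equality is the definition of fourth sound, in which the normal fluid is at rest. The mean speed $\bar c=w_1c_1+w_2c_2$ satisfies $\bar c\,(c_1+c_2)=c_4^2+c_1c_2$, as stated in Eq.~\eqref{R}.

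Now add a perturbation $-\int d^2r\,b\,\theta$ at the wall of the right reservoir, with $b\propto e^{i\mathbf q\cdot\mathbf r-i\omega t}$. As $\theta$ is conjugate to the pair number, this injects a particle flux $J_0=-2b/\hbar$. A Hamiltonian perturbation produces entropy only at second order, so the boundary condition is $J_x=(J_0,0)$. The outgoing solution is
\begin{equation}
u=\sum_ia_ie_i\,e^{-\lambda_ix},\qquad \lambda_i=\sqrt{q^2-(\omega+i0)^2/c_i^2},\qquad \mathrm{Re}\,\lambda_i>0 .
\end{equation}
At $x=0$ the flux equation reads $-i\omega J_x=\sum_ia_i\lambda_iDe_i$. Projecting on $e_i$ gives $a_i=-i\omega J_0e_{i1}/\lambda_i$. Using $\theta=2\delta\mu/(i\hbar\omega)$, we find $\theta=b\,g/\kappa$ with $g=\sum_iw_i/\lambda_i$. The relative phase $\varphi=\theta_R-\theta_L$ of the two independent reservoirs therefore has the susceptibility
\begin{equation}
\chi(q,\omega)=\frac{2\,g(q,\omega)}{\kappa},\qquad\text{or in real space}\qquad
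\chi(r,\omega)=\frac{1}{\pi\kappa r}\sum_iw_i\,e^{i\omega r/c_i}.
\label{chi}
\end{equation}

This response is consistent with Eq.~\eqref{bound}. To see it, write $(1,0)^T=\sum_i\beta_ie_i$. Then $\sum_i\beta_ie_{i1}=1$, $\sum_i\beta_i^2=n/m$ and $\sum_i\beta_i^2/c_i^2=n/mc_T^2$. Two applications of the Cauchy-Schwarz inequality give
\begin{equation}
1\le\Big(\sum_ic_ie_{i1}^2\Big)\Big(\sum_i\frac{\beta_i^2}{c_i}\Big)\le\frac{\bar c\,n}{n_sc_T},
\end{equation}
that is, $R\ge4mc_T/nA$.

\subsection{Sound speeds at unitarity}

Let $\sigma=s/n$, and let $C_V$ be the heat capacity per particle. By scale invariance, $\mu$ and $T$ are homogeneous functions of degree $2/3$ in $(n,s)$. Combining Euler's relation with $\partial T/\partial s=T/nC_V$ and $\partial\mu/\partial s=\partial T/\partial n$ gives
\begin{equation}
n\frac{\partial T}{\partial n}=\frac{2T}{3}-\frac{T\sigma}{C_V},\qquad
n\frac{\partial\mu}{\partial n}=\frac23(\mu-T\sigma)+B,\qquad B=\frac{T\sigma^2}{C_V}.
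\end{equation}
This fixes $X^{-1}$. The trace and determinant of $X^{-1}D$, together with Eq.~\eqref{weights}, then yield
\begin{equation}
m(c_1^2+c_2^2)=\frac23(\mu+T\sigma)+\frac{n_s}{n_n}B,\qquad
c_1^2c_2^2=\frac{n_s}{n_n}\frac{B\,c_T^2}{m},\qquad
mc_4^2=\frac{n_s}{n}\Big[\frac23(\mu-T\sigma)+B\Big],
\end{equation}
where $mc_T^2=\frac23(\mu+T\sigma)-\frac49TC_V$. For $T\to0$ one has $c_4\to c_1$, so $w_1\to1$. For $T\to T_c$ both $c_2^2$ and $c_4^2$ vanish as $n_s$, so $w_2\to1$ and $\bar c\simeq c_2$.

\section{Current at finite bias}

\subsection{Summation over phonon processes}

At long wavelengths, gauge invariance fixes the tunneling operator to be
\begin{equation}
\Lambda=\frac{\hbar j_c}{2}\int d^2r\,\frac{e^{-i\varphi(\mathbf r)}}{\langle e^{-i\varphi}\rangle}.
\label{Lambda}
\end{equation}
All short-distance physics, including the thermal depletion of the condensate, is contained in $j_c$. Hydrodynamic fluctuations are Gaussian at leading order, so it suffices to know $C(r,t)=\langle\varphi(\mathbf r,t-i\hbar/2T)\,\varphi(0,0)\rangle$. The fluctuation-dissipation theorem and Eq.~\eqref{chi} give
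\begin{equation}
C(r,t)=\int\frac{d\omega}{2\pi}\,\frac{\hbar\,\mathrm{Im}\chi(r,\omega)\,e^{-i\omega t}}{\sinh(\hbar\omega/2T)}
=\frac{T}{2\pi\kappa r}\sum_{i}\sum_{\pm}w_i\tanh\Big[\frac{\pi T}{\hbar}\Big(\frac{r}{c_i}\pm t\Big)\Big].
\end{equation}
We insert Eq.~\eqref{Lambda} in Eq.~\eqref{golden}, use detailed balance, and shift the time contour by $-i\hbar/2T$. The result is
\begin{equation}
\frac{I}{A}=\frac{j_c^2}{2}\sinh\frac{\hbar\omega}{2T}\int dt\,e^{i\omega t}\,\Phi(t),\qquad
\Phi(t)=\int d^2r\,\big[e^{C(r,t)}-e^{C(r,0)}\big].
\label{allorders}
\end{equation}
The subtraction makes the spatial integral converge and affects only $\omega=0$. The term $C^p/p!$ describes processes with $p$ phonons.

The small-bias current follows from $\Phi$ at large $|t|$. Apart from fronts of fixed width $\sim\hbar c_i/T$,
\begin{equation}
C(r,t)=\frac{T}{\pi\kappa r}\sum_iw_i\,\Theta(r-c_i|t|).
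\end{equation}
The term $p=1$ contributes $-(2T/\kappa)\sum_iw_ic_i|t|$, up to a constant. The term $p=2$ contributes
\begin{equation}
-\frac{T^2}{\pi\kappa^2}\sum_{i,j}w_iw_j\ln\big[\max(c_i,c_j)\,|t|\big]+\text{const}+O(|t|^{-1}).
\end{equation}
Because the weights sum to one, the sound speeds enter this expression only through the constant. The terms $p\ge3$ decay at least as $r^{-3}$, and together give a constant plus $O(|t|^{-1})$. Hence
\begin{equation}
\Phi(t)=-\frac{2T\bar c}{\kappa}\,|t|-\frac{T^2}{\pi\kappa^2}\ln|t|+\text{const}+O(|t|^{-1}).
\label{Phi}
\end{equation}
For $\omega\ne0$, the Fourier transforms of $|t|$ and $\ln|t|$ are $-2/\omega^2$ and $-\pi/|\omega|$. Equation~\eqref{allorders} becomes
\begin{equation}
\frac IA=\frac{\hbar j_c^2\,\bar c}{\kappa\,\omega}+\frac{\hbar j_c^2\,T}{4\kappa^2}\,\mathrm{sgn}\,\omega+O(\omega\ln|\omega|),
\end{equation}
which is Eq.~\eqref{law}. At $T=0$ the first term follows directly from $I/A=(\hbar j_c^2/2)\,\mathrm{Im}\chi(q=0,\omega)$ with a single sound mode. The logarithm in Eq.~\eqref{Phi} is a surface analogue of the infrared singularity of the longitudinal susceptibility in phases with a broken continuous symmetry \cite{Patashinskii}.

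\subsection{Corrections to ideal hydrodynamics}

A correction to $\Phi$ that tends to a constant as a power of $t$ gives a current that vanishes with $\omega$. Only terms that grow with $t$ can therefore alter Eq.~\eqref{law}.

Sound damping broadens the fronts to a width proportional to $|t|^{1/2}$. This shifts the term $p=1$ by a constant and the term $p=2$ by $O(|t|^{-1/2})$. The long-time tails of the transport coefficients also enter at order $|t|^{-1/2}$. No viscous drag acts at the wall, because a uniform optical barrier conserves tangential momentum.

Corrections to Eq.~\eqref{Lambda} and anharmonic terms contain factors of $\delta\mu$, $\delta T$ or the velocities. Each factor carries one more derivative than the phase, and so removes the growth in $t$.

Finally, the bias may be produced by a density difference, with $\mu_{L,R}=\mu\pm\Delta\mu/2$. Exchanging the reservoirs shows that the coefficient of $1/\omega$ is symmetric in $\mu_L$ and $\mu_R$, while a term independent of $\omega$ is antisymmetric. The current then changes only at order $\Delta\mu$.

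\section{Conductance on the supercurrent branch}

We write the local phase difference as $\varphi+\eta(\mathbf r)$, where $\varphi$ is its average over the barrier. Expanding the coupling energy $-\hbar j_c\cos(\varphi+\eta)$ gives a quadratic term $\frac12\hbar j_c\eta^2\cos\varphi$, which adds $\hbar j_c\cos\varphi$ to $\chi^{-1}$. The resulting susceptibility and classical fluctuation spectrum are
\begin{equation}
\chi_\varphi=\frac2\kappa\,\frac{1}{g^{-1}+\gamma},\qquad \gamma=2k_c\cos\varphi,\qquad
S(q,\omega)=\frac{2T}{\omega}\,\mathrm{Im}\chi_\varphi .
\end{equation}
The classical form is sufficient because the integrals below are dominated by $q\sim\gamma$, and $\hbar c_1\gamma\ll T$ for a high barrier.

The total current $j_c\int d^2r\,\sin(\varphi+\eta)$ has the fluctuating part $\delta I=-\frac12j_c\sin\varphi\int d^2r\,\eta^2$. A slow change $\delta\varphi(t)$ couples to it through $\hbar\,\delta\varphi\,\delta I$. With $\hbar\dot\varphi=2\Delta\mu$, the Kubo formula and Wick's theorem give
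\begin{equation}
G_{\rm ph}=\frac1T\int_{-\infty}^{\infty}dt\,\langle\delta I(t)\,\delta I(0)\rangle_c
=\frac{Aj_c^2\sin^2\varphi}{2T}\int\frac{d^2q\,d\omega}{(2\pi)^3}\,S(q,\omega)^2 .
\label{kubo}
\end{equation}
We now set $\omega=qv$ with $v>0$, and define $\rho(v)>0$ and $0\le\alpha(v)\le\pi/2$ by
\begin{equation}
q\,g=\sum_i\frac{w_i}{\sqrt{1-(v+i0)^2/c_i^2}}=\rho\,e^{i\alpha}.
\end{equation}
The substitution $q=\gamma\rho y$ gives
\begin{equation}
\int_0^\infty dq\,\Big[\mathrm{Im}\frac1{g^{-1}+\gamma}\Big]^2
=\frac{\rho}{\gamma}\int_0^\infty\frac{y^2\sin^2\alpha\;dy}{(1+2y\cos\alpha+y^2)^2}
=\frac{\rho}{2\gamma}\Big(\frac{\alpha}{\sin\alpha}-\cos\alpha\Big).
\end{equation}
This vanishes for $v<c_2$, where $\alpha=0$. Including both signs of $\omega$,
\begin{equation}
\int d^2q\,d\omega\,S^2=\frac{16\pi^2T^2}{\kappa^2\gamma\,c_*},\qquad
\frac1{c_*}=\frac2\pi\int_{c_2}^\infty\frac{dv}{v^2}\,\rho\,\Big(\frac{\alpha}{\sin\alpha}-\cos\alpha\Big).
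\end{equation}
The last integral converges, since $\rho$ has only inverse square-root singularities. Inserting this result in Eq.~\eqref{kubo} gives Eq.~\eqref{Gph}. If a single mode of speed $c$ carries all the weight, then $\alpha=\pi/2$ and $\rho=(v^2/c^2-1)^{-1/2}$ for $v>c$, so that $c_*=c$.

At fixed $\varphi$, higher powers of $\eta$ are suppressed by $Tk_c/\kappa$, up to logarithms. Effects of the background superflow are suppressed by $\hbar k_c/mc_2$. Both parameters vanish with $t_p$. The result requires a sample larger than $1/\gamma$ and frequencies below $c_2\gamma$. The radiation resistance $R$ acts in series with the junction, and any quasiparticle conductance acts in parallel with $G_{\rm ph}$.

\section{Scaling near the superfluid transition}

We assume that a repulsive wall belongs to the ordinary surface class of the three-dimensional XY model. The surface field then has the exponent $y_{h1}=0.781(2)$ \cite{Deng}, so the order parameter at the wall has scaling dimension $\Delta_s=2-y_{h1}=1.219(2)$. The correlation length is $\xi\propto\tau^{-\nu}$ with $\nu=0.672$, the bulk order parameter has dimension $0.519$ \cite{Campostrini}, and the dynamic exponent is $z=3/2$ \cite{HH}.

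Since $\Lambda$ contains one surface field from each reservoir, $j_c\propto\xi^{-2\Delta_s}$. Equation~\eqref{golden} contains four such fields, integrated over the plane and over time. For $\hbar\omega\ll T$, its singular part is
\begin{equation}
I_{\rm sing}/A=\omega\,\xi^{2+z-4\Delta_s}\,\mathcal F_\pm(\omega\xi^z),
\end{equation}
where the sign is that of $T-T_c$.

Below $T_c$, one has $\kappa\propto\xi^{-1}$ and $\bar c\propto\xi^{-1/2}$. The two terms of Eq.~\eqref{law} then scale as $\xi^{1/2-4\Delta_s}/\omega$ and $\xi^{2-4\Delta_s}$, and both match this form. Above $T_c$, the pair field relaxes at a finite rate and $\mathcal F_+(0)$ is finite. Hence $\delta G\propto\tau^{\nu(4\Delta_s-7/2)}$. Inserting the exponents gives Eq.~\eqref{crit}, and replacing $\Delta_s$ by $0.519$ gives the bulk values quoted in the main text. The expansion parameter $Tk_c/\kappa\propto\xi^{2-2\Delta_s}$ vanishes at $T_c$, so the tunneling description remains consistent there.

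\section{Conductance extracted with a moving barrier}

We consider low temperatures, where only first sound matters. For reservoirs of length $L$ with reflecting ends, $1/\lambda_1$ is replaced by $\coth(\lambda_1L)/\lambda_1$. At $q=0$ this gives $g=-(c_1/\omega)\cot[(\omega+i0)L/c_1]$. The singularity at $\omega=0$ represents the charging energy $E_c=Rc_1/L$, which the circuit model of Refs.~\cite{Kwon,DelPace} already includes. The remaining poles give
\begin{equation}
I(\omega)=\frac{RI_c^2}{\hbar\omega}\,\frac{\pi c_1}{L}\sum_{\ell\ge1}\delta\Big(\omega-\frac{\ell\pi c_1}{L}\Big)\qquad(\omega>0).
\label{comb}
\end{equation}

Let the barrier sweep past $Q_0$ pairs, with a smoothly started drive satisfying $I_c\ll I_{\rm ext}\ll\hbar(\pi c_1/L)^2/E_c$. The first condition makes the bias grow as $E_cI_{\rm ext}t$, up to $\Delta\mu_f=E_cQ_0$. The second ensures that the resonances are crossed one at a time. The number of pairs transmitted by the dissipative current is then
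\begin{equation}
Q=\frac{1}{E_cI_{\rm ext}}\int_0^{\Delta\mu_f}I\,d\Delta\mu .
\end{equation}
A resistor would give $Q=G\Delta\mu_f^2/(2E_cI_{\rm ext})$. The two agree for all $I_{\rm ext}$ when $G=2\Delta\mu_f^{-2}\int_0^{\Delta\mu_f}I\,d\Delta\mu$. Inserting Eq.~\eqref{comb} gives Eq.~\eqref{Gapp}.

For the estimate in the main text, we use the coldest unitary entry in Table~S1 of Ref.~\cite{DelPace}: $E_F=h\times11.4$\,kHz, $E_c=h\times0.123$\,Hz, $I_c=3.54\times10^5$\,s$^{-1}$ and $G=8781\,h^{-1}$. In that experiment a displacement of $10\,\mu$m corresponds to an imbalance of $0.15$, with $4\times10^4$ pairs per reservoir. This gives $L\simeq67\,\mu$m, $Q_0\simeq6\times10^3$ and $\Delta\mu_f\simeq h\times740$\,Hz.

With harmonic transverse confinement, the line density scales as $\mu^{5/2}$, so $c_1^2=2\mu/5m$. Taking $\mu\simeq0.6\,E_F$ gives $c_1\simeq13.5$\,mm/s. It follows that $R^{-1}=c_1/LE_c\simeq1.6\times10^3\,h^{-1}$, $\ell_f=14$ and $G_{\rm app}\simeq4.6\times10^2\,h^{-1}$. This data set does not meet the conditions on $I_{\rm ext}$ above, so the number is only an extrapolation.

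\end{document}
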